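\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{hyperref}

\newcommand\KK{{\mathbb K}}
\newcommand\FF{{\mathbb F}}
\newcommand\RR{{\mathbb R}}
\newcommand\EE{{\mathbb E}}
\newcommand\cC{{\mathcal C}}
\newcommand\cP{{\mathcal P}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}{Question}

\title{The correlation constant of a field by gluing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof that the correlation constant of every field lies between $\frac87$ and $2$. For the lower bound we glue two copies of a greedily chosen vector configuration along a line. One argument covers all fields, and it needs only that a plane contains three lines through the origin. Using more lines gives the bound $\frac{4q}{3q+1}$ for a field with $q$ elements and $\frac43$ for an infinite field.
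\end{abstract}
\maketitle

\section{Introduction}
\noindent
Can the presence of one element in a random basis make another element more likely to appear? For the spanning trees of a graph, the theory of electrical networks shows that it cannot \cite{BSST}. For vectors it can, as Seymour and Welsh \cite{SW} showed with eight vectors in $\FF_2^4$. This leads to a question of Huh and Wang \cite{HW}.

\begin{question}
How strong can such a positive correlation be over a prescribed field?
\end{question}

We use the language of matroids \cite{Oxley}. A \emph{vector configuration} is a finite family of vectors. Repeated and zero vectors are allowed, and subsets always mean subfamilies.

\begin{definition}
Let $i$ and $j$ be distinct non-loops of a matroid $M$. Write $b$ for the number of bases, and $b_i$, $b_j$, $b_{ij}$ for the numbers of bases that contain $i$, $j$, and both. Put
\[
 \beta(M;i,j)=\frac{b\cdot b_{ij}}{b_i\cdot b_j}\,.
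\]
The pair is \emph{positively correlated} if this ratio exceeds one. The \emph{correlation constant} $\beta(M)$ is the largest ratio of a pair. The correlation constant $\beta_\KK$ of a field $\KK$ is the supremum of $\beta(M)$ over all $\KK$-representable matroids $M$.
\end{definition}

Our aim is a simpler proof of the main result of Schr\"oter \cite{Sch}, which also appears in his joint work with Huh and Wang \cite{HSW}.

\begin{theorem}\label{thm:main}
Every field $\KK$ satisfies $\frac87\le\beta_\KK\le2$.
\end{theorem}

Both papers obtain the lower bound in characteristic $p$ by enumerating the bases of a spike-like configuration over $\FF_p$ and optimizing its rank. That count involves the zero sums in $\FF_p$. Characteristic zero therefore requires a second family, with another count and a limit: rational configurations in \cite{Sch}, and transversal matroids in \cite{HSW}.

We avoid both enumerations and the distinction between characteristics. We glue two copies of an arbitrary configuration along a line, which is the classical parallel connection, and add two vectors. Their roles are modelled on the two special vectors in \cite{Sch}. The correlation is then controlled by three numbers $a_0,a_1,a_2$, and a telescoping product shows that $a_0a_2/a_1^2$ can be made at least $1-o(1)$. The constant arises as
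\[
 \frac87=\frac{2\cdot 2}{2+\frac32}\,,
\]
where $\frac32$ records that a hyperplane not containing a given plane misses at least two of any three lines in it.

At no extra cost the argument gives a larger bound for every field other than $\FF_2$; see Theorem~\ref{thm:final}. No ratio above $\frac87$ was known in \cite{HSW}, where it is conjectured that $\beta_{\FF_2}=\frac87$. We recall having met the value $\frac43$ in connection with this question, but cannot give a source and claim no priority for that number.

The upper bound is quoted in \cite{Sch} from Huh and Wang, and is proved in \cite{HSW} by the Hodge theory of matroids. Elementary proofs follow from the work of Anari, Liu, Oveis Gharan and Vinzant \cite{ALOV} and of Br\"and\'en and Huh \cite{BH}. For this half we claim no new idea. We prove only the covariance inequality that is needed, by Oppenheim's induction \cite{Opp} as applied in \cite{ALOV}; a covariance formulation also occurs in \cite{NT}. A single test function then replaces the interlacing and determinant step of \cite{HSW}.

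Section~\ref{sec:ratios} contains the upper bound and the passage from $\beta$ to a more convenient ratio. Section~\ref{sec:gluing} contains the construction. None of the results cited above is used in the proofs.

\section{Two ratios of a matroid and their upper bound}\label{sec:ratios}
\noindent
Let $b_i^j$ count the bases that contain $i$ and avoid $j$, define $b_j^i$ symmetrically, and let $b^{ij}$ count the bases that avoid both. The following ratio and its comparison with $\beta$ are due to Schr\"oter \cite{Sch}.

\begin{definition}
A pair of distinct elements $i,j$ is \emph{valid} if they are not parallel and neither is a loop or a coloop. Then $b_i^j$ and $b_j^i$ are positive, and we put
\[
 \alpha(M;i,j)=\frac{b^{ij}\cdot b_{ij}}{b_i^j\cdot b_j^i}\,.
\]
The maximum over all valid pairs is the \emph{$\alpha$-ratio} $\alpha(M)$.
\end{definition}

\begin{lemma}\label{lem:parallel}
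Let $i,j$ be a valid pair, and let $M_m$ arise from $M$ by replacing every other non-loop with $m$ parallel copies. Then $\beta(M_m;i,j)\to\alpha(M;i,j)$ as $m\to\infty$. Moreover, every positively correlated pair is valid and satisfies $\beta(M;i,j)\le\alpha(M;i,j)$.
\end{lemma}

\begin{proof}
If $M$ has rank $r$, then passing to $M_m$ multiplies $b^{ij},b_i^j,b_j^i,b_{ij}$ by $m^r,m^{r-1},m^{r-1},m^{r-2}$. Hence
\[
 \beta(M_m;i,j)=\frac{b^{ij}b_{ij}+\varepsilon_m}{b_i^jb_j^i+\varepsilon_m}\,,
 \qquad\text{where}\quad
 \varepsilon_m=b_{ij}\Big(\frac{b_i^j+b_j^i}{m}+\frac{b_{ij}}{m^2}\Big)\,.
\]
This gives the limit. A parallel pair has $\beta=0$ and a pair containing a coloop has $\beta=1$, so a positively correlated pair is valid. For such a pair the fraction with $m=1$ exceeds one, and removing $\varepsilon_1\ge 0$ from its numerator and denominator cannot decrease it.
\end{proof}

We turn to the upper bound.

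\begin{lemma}\label{lem:cov}
Let $(x_1,\dots,x_r)$ be a uniformly random ordered basis of a matroid of rank $r\ge2$ on $E$. For every $f\colon E\to\RR$, the covariance of $f(x_1)$ and $f(x_2)$ is at most zero.
\end{lemma}

\begin{proof}
Delete the loops. Then $E$ splits into at least two parallel classes, and the possible values of $(x_1,x_2)$ are the pairs from different classes. We use induction on $r$.

For $r=2$ these pairs are equally likely. Adding a constant to $f$, we may assume $\sum_{e\in E}f(e)=0$. The covariance is at most $\EE[f(x_1)f(x_2)]$, which is a positive multiple of
\[
 \Big(\sum_{e\in E}f(e)\Big)^2-\sum_{\text{classes }C}\Big(\sum_{e\in C}f(e)\Big)^2\le0\,.
\]

Let $r\ge3$. Consider the functions with $\EE f(x_1)=0$, with the inner product $\langle f,g\rangle=\EE[f(x_1)g(x_1)]$. The operator $Tf(e)=\EE[f(x_2)\mid x_1=e]$ acts on this space. It is self-adjoint, since $\langle f,Tg\rangle=\EE[f(x_1)g(x_2)]$. So it suffices to show that $Tf=\lambda f$ and $\langle f,f\rangle=1$ imply $\lambda\le0$.

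Given $x_3=e$, the other entries form a uniformly random ordered basis of the contraction by $e$, and both $f(x_1)$ and $f(x_2)$ have mean $\lambda f(e)$. By induction,
\[
 \EE[f(x_1)f(x_2)\mid x_3=e]\le\lambda^2f(e)^2\,.
\]
Averaging over $e$ gives $\lambda\le\lambda^2$. As $f$ is not constant, it differs on some two elements from different classes. Thus $2-2\lambda=\EE[(f(x_1)-f(x_2))^2]>0$. The two inequalities force $\lambda\le0$.
\end{proof}

\begin{proposition}\label{prop:upper}
In a matroid $M$ of rank $r$, distinct non-loops satisfy $\beta(M;i,j)\le2\,\frac{r-1}{r}$.
\end{proposition}

\begin{proof}
For $r=1$ both sides vanish. Otherwise take $f(i)=b/b_i$, $f(j)=b/b_j$, and $f=0$ elsewhere. Lemma~\ref{lem:cov} reads
\[
 \frac{2\,\beta(M;i,j)}{r(r-1)}=\EE[f(x_1)f(x_2)]\le\big(\EE f(x_1)\big)^2=\frac4{r^2}\,.\qedhere
\]
\end{proof}

\section{Configurations with positive correlation}\label{sec:gluing}
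\noindent
Fix a field $\KK$ and an integer $q$ with $2\le q\le|\KK|$. For Theorem~\ref{thm:main} the choice $q=2$ is enough. Lines, planes and hyperplanes are linear subspaces. All we use about $\KK$ is that a plane contains at least $q+1$ lines.

Let $X$ be a configuration spanning a $\KK$-vector space $V$ of dimension $d\ge2$. For a subspace $U$, let $a(U)\ge1$ be the number of subsets of $X$ that form a basis of $V/U$. Choose a line $L=\langle u\rangle$ in a plane $W=\langle u,w\rangle\subseteq V$, and put
\[
 a_0=a(0),\qquad a_1=a(L),\qquad a_2=a(W),\qquad t=\frac{a_0a_2}{a_1^2}\,.
\]
We call $L$ \emph{optimal} in $W$ if $a(L')\le a_1$ for all lines $L'\subset W$.

Now glue two copies of $V$ along $L$, that is, form $\widetilde V=(V\oplus V)/\langle(u,-u)\rangle$. Let $\cP$ be the configuration in $\widetilde V$ consisting of the two copies $X\times\{0\}$ and $\{0\}\times X$ of $X$ and the two further vectors
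\[
 i=(u,0)=(0,u)\qquad\text{and}\qquad j=(w,-w)\,.
\]

\begin{lemma}\label{lem:glue}
If $L$ is optimal in $W$, then $i,j$ is a valid pair and
\[
 \alpha(\cP;i,j)\ge\frac{4t}{2t+1+\frac1q}\,.
\]
\end{lemma}

\begin{proof}
Each of the four numbers in $\alpha$ counts the bases $A_1\sqcup A_2$ of a quotient of $\widetilde V$, with $A_1$ and $A_2$ taken from the two copies of $X$. Each quotient is the sum of the images $V_1$ and $V_2$ of the two copies of $V$, as in the following table.
\[
\begin{array}{ccccc}
\toprule
\text{number}&\text{quotient}&V_1\cong V_2&V_1\cap V_2&\text{value}\\
\midrule
b_i^j&\widetilde V/\langle i\rangle&V/L&0&a_1^2\\[2pt]
b^{ij}&\widetilde V&V&L&2a_0a_1\\[2pt]
b_{ij}&\widetilde V/\langle i,j\rangle&V/L&W/L&2a_1a_2\\[2pt]
b_j^i&\widetilde V/\langle j\rangle&V&W&2a_0a_2+c\\
\bottomrule
\end{array}
\]
To obtain the values, note that if $A_1$ is a basis of $V_1$, then it is completed exactly by the bases $A_2$ of $V_2/(V_1\cap V_2)$, and symmetrically. In the first row both halves must be bases. In the next two rows exactly one half is, by dimension. In the last row there is one further possibility, $|A_1|=|A_2|=d-1$, and $c$ denotes the number of bases of this kind. All four values are positive, so the pair is valid.

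Consider a basis counted by $c$, and let $H\subset V$ be the hyperplane spanned by $A_1$. Since $V_1\cap V_2=W$, the $d-1$ vectors of $A_2$ are independent in $V/(H\cap W)$. Thus $H\cap W$ is a line, and optimality leaves at most $a_1$ choices for $A_2$. Hence $c\le ha_1$, where $h$ counts the $(d-1)$-subsets of $X$ that span a hyperplane meeting $W$ in a line.

Fix $q+1$ lines in $W$. Each of these $h$ subsets is a basis of $V/L'$ for at least $q$ of the fixed lines $L'$. By optimality, $qh\le(q+1)a_1$. Therefore $c\le(1+\frac1q)\,a_1^2$, and
\[
 \alpha(\cP;i,j)=\frac{4a_0a_2}{2a_0a_2+c}\ge\frac{4t}{2t+1+\frac1q}\,.\qedhere
\]
\end{proof}

It remains to find an optimal line for which $t$ is not much smaller than one. A greedy choice does this.

\begin{lemma}\label{lem:greedy}
For every $n\ge2$ there are $X$, $V$ and $L\subset W$ as above, with $L$ optimal in $W$ and $t\ge n^{-2/(n-1)}$.
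\end{lemma}

\begin{proof}
Start with the standard basis of $\KK^n$ as the configuration. Build a flag $0=U_0\subset U_1\subset\dots\subset U_n=\KK^n$ by letting $U_k$ maximize $a(U)$ among the $k$-dimensional subspaces $U\supset U_{k-1}$. The maximum exists because $a$ takes finitely many values. The numbers $s_k=a(U_k)$ satisfy $s_0=s_n=1$ and $1\le s_k\le\binom nk$, so
\[
 \prod_{k=1}^{n-1}\frac{s_{k-1}s_{k+1}}{s_k^2}=\frac{s_0s_n}{s_1s_{n-1}}\ge\frac1{n^2}\,.
\]
Some factor, say the $k$-th, is at least $n^{-2/(n-1)}$. Let $X$ be the image of the standard basis in $V=\KK^n/U_{k-1}$, and take $L=U_k/U_{k-1}$ and $W=U_{k+1}/U_{k-1}$. Then $t$ is this factor, and $L$ is optimal by the choice of $U_k$.
\end{proof}

Two small inputs illustrate Lemma~\ref{lem:glue}. They are not needed for the proof.

\begin{example}
Let $X$ consist of the four vectors of $\FF_2^3$ outside a plane $W$. Every line of $W$ is optimal, $a_0=a_1=a_2=4$, and $c=24$. We get $\alpha(\cP;i,j)=\frac87$, and $\cP$ is the matroid $M_{5,2}$ of \cite{Sch}.

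Over an infinite field, take $u$, $w$ and ten vectors $X$ in general position in $\KK^6$. Then $a_k=\binom{10}{6-k}$, the line $L$ is optimal, and $t=\frac{25}{36}$. Since $q$ is arbitrary, $\alpha(\cP;i,j)\ge\frac{50}{43}>\frac87$.
\end{example}

We now collect our results. The case $q=2$ of the first part is Theorem~\ref{thm:main}. The second part is the more detailed statement with which \cite{Sch} concludes.

\begin{theorem}\label{thm:final}
For every field $\KK$ and every integer $q$ with $2\le q\le|\KK|$,
\[
 \frac{4q}{3q+1}\le\beta_\KK\le2\,.
\]
In particular, $\beta_\KK\ge\frac43$ if $\KK$ is infinite. Furthermore, if a class $\cC$ of matroids of rank $r$ is closed under parallel extensions and has a member with a positively correlated pair, then
\[
 1<\sup_{M\in\cC}\alpha(M)=\sup_{M\in\cC}\beta(M)\le2\,\frac{r-1}{r}\,.
\]
\end{theorem}

\begin{proof}
Both upper bounds follow from Proposition~\ref{prop:upper}. Repeating vectors preserves representability, so Lemma~\ref{lem:parallel} gives $\beta_\KK\ge\alpha(\cP;i,j)$ for each of our configurations. The bound in Lemma~\ref{lem:glue} increases with $t$, and $n^{-2/(n-1)}\to1$. Lemma~\ref{lem:greedy} therefore yields $\beta_\KK\ge4/(3+\frac1q)=\frac{4q}{3q+1}$.

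For the class $\cC$, the limit in Lemma~\ref{lem:parallel} gives $\sup\alpha\le\sup\beta$. By assumption $\sup\beta>1$, so this supremum may be taken over positively correlated pairs alone. The last assertion of Lemma~\ref{lem:parallel} then gives $\sup\beta\le\sup\alpha$.
\end{proof}

\end{document}
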